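\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\begin{document}
\title{Averages of twisted $L$-functions of large conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the harmonic average of the twisted $L$-functions of cusp forms of weight $k>2$ and level $N$ on the critical line, in a range where the conductor $D$ of the twist exceeds $(Nk)^2$. For all $N$ and $k$ we reach $D=(Nk)^2(\log Nk)^{2-\e}$, and when $N$ is at most a fixed power of $k$ we reach $D=(Nk)^{2+\delta}$. It follows that quadratic twists of level one eigenforms satisfy a bound stronger than the Weyl bound when $D$ is close to $k^2$.
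\end{abstract}
\maketitle

\section{Introduction}

An asymptotic formula for an average of twisted $L$-values shows that some of them are nonzero, and if all are nonnegative it bounds each one. How much is learned depends on how large the conductor $D$ of the twist may be, compared with the size of the family. For cusp forms of weight $k$ and level $N$, this size is about $Nk$. The formula of Jackson and Knightly \cite{JK} applies when $D$ is less than a small multiple of $Nk$, and a careful term-by-term estimate of its geometric side stops just short of $(Nk)^2$. In this paper we find cancellation between the geometric terms, and pass that point.

We keep most of the notation of \cite{JK}. Let $k>2$, let $\psi$ be a character modulo $N$ with $\psi(-1)=(-1)^k$, and put $\nu(N)=[\SL_2(\Z):\Gamma_0(N)]$. For a cusp form $f=\sum a_m(f)e^{2\pi imz}$ in $S_k(N,\psi)$, set
\[\|f\|^2=\frac1{\nu(N)}\iint_{\Gamma_0(N)\backslash\mathbf H}|f(z)|^2y^k\frac{dx\,dy}{y^2}.\]
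Let $\chi$ be a primitive character modulo $D$, with $(D,N)=1$ and Gauss sum $\tau(\chi)$, and let $L(s,f,\chi)$ be the continuation of $\sum\chi(m)a_m(f)m^{-s}$. Take $r,n\ge1$ with $(n,N)=1$, and an orthogonal basis $\mathcal F$ of $S_k(N,\psi)$ with $T_nf=\lambda_n(f)f$ for $f\in\mathcal F$. The average studied in \cite{JK} is, up to normalization,
\[\mathcal M(s)=\frac{(k-2)!}{(4\pi\sqrt{rn})^{k-1}\nu(N)}\sum_{f\in\mathcal F}\frac{\lambda_n(f)\ol{a_r(f)}L(s,f,\chi)}{\|f\|^2}.\]

\begin{theorem}\label{main}
Fix $B\ge1$ and $\e>0$. For real $|t|\le B\sqrt k$, define $E$ by
\begin{equation}\label{sum}
\mathcal M(\tfrac k2+it)=\sum_{\substack{d|(r,n)\\ m=rn/d^2}}\psi(\tfrac nd)\left(\frac{\chi(m)}{m^{1/2+it}}+\delta_{N,1}\,\gamma_\chi(t)\frac{\ol{\chi(m)}}{m^{1/2-it}}\right)+E,
\end{equation}
where $\delta_{N,1}$ is the Kronecker delta and
\[\gamma_\chi(t)=i^k\frac{\tau(\chi)^2}D\Bigl(\frac{2\pi}D\Bigr)^{2it}\frac{\Gamma(k/2-it)}{\Gamma(k/2+it)}.\]
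Then, with implied constants depending only on $B$ and $\e$, the following hold.
\begin{enumerate}
\item[(a)] In all cases,
\[E\ll(rnD)^\e\Bigl(\frac{\sqrt{rnD}}{Nk}+\frac1{N^{1/2}k^{1/3}}\Bigr).\]
\item[(b)] There exists $\delta=\delta(B)>0$ such that if $rnDN\le k^B$, then
\[E\ll k^{-\delta}\Bigl(1+\frac{\sqrt{rnD}}{Nk}\Bigr).\]
\item[(c)] If $r=n=1$ and $D\le(Nk)^B$, then
\[E\ll\frac1{(\log Nk)^{1-\e}}\Bigl(1+\frac{\sqrt D}{Nk}\Bigr).\]
\end{enumerate}
\end{theorem}

Nothing is assumed about the factorizations of $N$ and $D$, or about $(rn,D)$. The main terms are those of \cite[Theorem 1.1]{JK}. For $r=n=1$ and $t=0$, the bound given there amounts to $E\ll\varphi(D)D^{-1/2}(\pi eD/Nk)^{k/2}$. Earlier estimates in the level aspect are due to Duke \cite{Du}, Kamiya \cite{Ka} and Ellenberg \cite{El}, and in the weight aspect to Kohnen and Sengupta \cite{KS}. The widest range known to us is that of Bettin \cite{Be}. In weight $2$ with $\psi$ trivial he obtained the error $O((nD(1+|t|))^{1/2}N^{\e-1})$, which allows $D\le N^{2-\e}$, and he noted that other weights can be treated likewise. Part (a) is a version of his estimate with the dependence on $k$ included, and is only our starting point. The main results are (b) and (c).

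The proof begins by writing $E$ exactly as a sum of Kloosterman fractions $e(rnD\,\ol a/Nc)$, weighted by characters and by an oscillating function of $ac$. Bilinear forms with such fractions were estimated by Duke, Friedlander and Iwaniec \cite{DFI}; see also \cite{BC}, \cite{Pa}. Those results do not apply directly, since our numerator has size about $(ac)^2$, the weight oscillates, and $a$ or $c$ may be bounded. When $a$ and $c$ are comparable, we pair neighboring Farey fractions. This plays the role of the amplifier in \cite{DFI}. The characters then occur at four linear forms, and can be removed by Cauchy's inequality in the manner of Gowers \cite{Go}. In the other ranges we use Heath-Brown's $q$-analog of van der Corput's method \cite{HB}, and Burgess' method with polynomial phases as developed by Chang \cite{Ch} and by Heath-Brown and Pierce \cite{HP}. For (c) we extract a prime factor from $ac$ by Ramar\'e's identity (cf.\ \cite{MR}). The idea of exploiting a factor of the modulus in such sums goes back to Iwaniec \cite{Iw}.

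Theorem \ref{main} has the following direct consequence.

\begin{corollary}
Let $r=n=1$ and $|t|\le B\sqrt k$. Then $E\to0$ as $Nk\to\infty$, uniformly in each of the ranges
\begin{enumerate}
\item[(i)] $D\le(Nk)^2(\log Nk)^{2-\e}$;
\item[(ii)] $D\le(Nk)^{2+\delta}$ and $N\le k^B$, for a suitable $\delta=\delta(B)>0$.
\end{enumerate}
In these ranges, if $N>1$ and $Nk$ is large, then $L(\frac k2+it,f,\chi)\ne0$ for some $f\in\mathcal F$.
\end{corollary}

Our $\delta$ is effective but very small. We expect (ii) to hold without the condition $N\le k^B$, but have not proved this. For fixed $k$ and prime $N$, our method would require a power saving in $\sum_{a\asymp N}\ol{\chi(a)}e(D\ol a/N)$ with $D\asymp N^2$, and we can only save a logarithm.

For a level one eigenform and real $\chi$ of odd conductor, Young \cite{Yo} proved the hybrid Weyl bound $L(\frac k2,f,\chi)\ll(kD)^{1/3+\e}$. Part (a) recovers it when $D\asymp k^2$, and part (b) improves it there.

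\begin{corollary}
There is an absolute constant $\delta>0$ with the following property. Let $\chi$ be real and primitive of conductor $D\le k^{2+\delta}$, and let $f$ run over the normalized Hecke eigenforms in $S_k(1)$. Then
\[\sum_fL(\tfrac k2,f,\chi)\ll_\e k^{1+\e},\qquad\max_fL(\tfrac k2,f,\chi)\ll k^{1-\delta}.\]
In particular, $L(\frac k2,f,\chi)\ll(kD)^{1/3-\delta/5}$ for $k^{2-\delta}\le D\le k^{2+\delta}$.
\end{corollary}

\begin{proof}
The central values are nonnegative \cite{Gu}, and the weights $\omega_f=(k-2)!\,(4\pi)^{1-k}\|f\|^{-2}$ are $\gg k^{-1-\e}$ by \cite[(2.29)]{IM}. Let $\delta_1\le1$ be admissible in (b) for $B=4$. Suppose that $k$ is large and $D\le k^{2+\delta_1/2}$. The first bound is the case $r=n=1$ of (b).

For the second we use the standard amplifier. Fix $f_0$, put $\lambda_f(n)=a_n(f)n^{(1-k)/2}$ and $P=k^{\delta_1/4}$, and let $\mathcal A$ consist of the primes in $(P,2P]$ and their squares. Let $x_n$ be the sign of $\lambda_{f_0}(n)$. Since $\lambda_f(p)^2-\lambda_f(p^2)=1$, we have $\sum_{n\in\mathcal A}x_n\lambda_{f_0}(n)\gg P/\log P$. By (b),
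\[\sum_f\omega_f\Bigl(\sum_{n\in\mathcal A}x_n\lambda_f(n)\Bigr)^2L(\tfrac k2,f,\chi)\ll\sum_{r,n\in\mathcal A}\Bigl(\frac{(r,n)}{\sqrt{rn}}+P^2k^{-3\delta_1/4}\Bigr)\ll P.\]
Hence $L(\frac k2,f_0,\chi)\ll k^{1+\e}/P$, and we may take $\delta=\delta_1/5$. The last assertion follows from $(1-\delta)/(3-\delta)\le1/3-\delta/5$.
\end{proof}

\section{Notation and preliminaries}

We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance to the nearest integer, and $\sigma_0$ for the divisor function. In a fraction $\ol u/q$ the bar denotes an inverse modulo $q$. A function is called \emph{bounded} if its absolute value is at most $1$. The notation $\ell|q^\infty$ means that each prime factor of $\ell$ divides $q$. For fixed $\theta>0$, the Euler product gives
\begin{equation}\label{rankin}
\sum_{\ell|q^\infty}\sigma_0(\ell)\ell^{-\theta}\ll q^\e.
\end{equation}

We use the following classical estimates, in which $I$ is an interval of length at most $Y$, and $Y\ge1$.

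\emph{Van der Corput} \cite[Theorems 2.1, 2.2]{GK}. The sum $\sum_{u\in I}e(g(u))$ is $O(1/\theta)$ if $g'$ is monotone with $\|g'\|\ge\theta$. It is $O(\rho Y\lambda^{1/2}+\lambda^{-1/2})$ if $\lambda\le|g''|\le\rho\lambda$.

\emph{Weil} (see \cite{CP}). Let $\xi$ be a character modulo a prime $p$. Let $R_1\ne0$ and $R_2$ be rational functions over $\mathbf F_p$ of degree at most $d<p$, with $R_2$ nonconstant. Then $\sum_u\xi(R_1(u))e(R_2(u)/p)\ll_d\sqrt p$, poles being omitted. Also, if $b$ is bounded with period $w$, then
\begin{equation}\label{kloos}
\sum_{u\in I,\,(u,q)=1}b(u)e(h\ol u/q)\ll q^\e w^{1/2}(h,q)^{1/2}(Yq^{-1/2}+q^{1/2}).
\end{equation}
To see this, expand $b$ in additive characters, complete the sum, and use Weil's bound for Kloosterman sums.

\emph{Burgess} \cite{Bu}. For a nonprincipal character $\xi$ modulo $q$,
\begin{equation}\label{bur1}
\sum_{u\in I}\xi(u)\ll Y^{1/2}q^{3/16+\e}.
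\end{equation}
If $\xi$ is primitive and $q$ is cube-free, then for fixed $l\ge1$,
\begin{equation}\label{bur2}
\sum_{1\le v_1,\dots,v_{2l}\le V}\Bigl|\sum_{x\bmod q}\prod_{i=1}^l\xi(x+v_i)\ol{\xi(x+v_{l+i})}\Bigr|\ll q^\e(qV^l+q^{1/2}V^{2l}).
\end{equation}

\emph{Shiu} \cite{Sh}. If $\lambda$ is multiplicative, $0\le\lambda\le\sigma_0$, $V\ge2$ and $V^{1/3}\le U\le V$, then
\begin{equation}\label{shiu}
\sum_{V<v\le V+U}\lambda(v)\ll\frac U{\log V}\exp\Bigl(\sum_{p\le V}\frac{\lambda(p)}p\Bigr).
\end{equation}

Finally, we record a form of van der Corput differencing. Put $\nabla_w\Phi(z)=\Phi(z+w)\ol{\Phi(z)}$.

\begin{lemma}\label{diff}
Let $i\in\{1,2\}$, and let $\Phi$ be a bounded function on $\Z^i$ supported in a cube of side $Y$. For $1\le l\le J$, let $b_l$ be bounded and invariant under translation by $w_l\ne0$, and let $1\le T_l\le Y/|w_l|$. Then for $0<\theta<1$,
\[\Bigl|Y^{-i}\sum_z\Phi\, b_1\cdots b_J\Bigr|^{2^J}\ll_J\theta+\sum_lT_l^{-1}+\max\Bigl|Y^{-i}\sum_z\nabla_{v_1w_1}\cdots\nabla_{v_Jw_J}\Phi\Bigr|,\]
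where the maximum is over integers with $\theta T_l<|v_l|\le T_l$.
\end{lemma}

\begin{proof}
Replace $z$ by $z+vw_1$, average over $1\le v\le T_1$, and apply Cauchy's inequality in $z$, which takes $O(Y^i)$ values. This removes $b_1$, and shows that the square of the normalized sum is
\[\ll T_1^{-1}\sum_{|v_1|\le T_1}\Bigl|Y^{-i}\sum_z\nabla_{v_1w_1}(\Phi\, b_2\cdots b_J)\Bigr|.\]
Each $\nabla_{v_1w_1}b_l$ is bounded and $w_l$-invariant, so we can iterate. At the end, estimate trivially the terms with some $|v_l|\le\theta T_l$.
\end{proof}

\section{Spectral and geometric sides}

We first derive the exact formula of \cite{JK} classically, in a shape suited to large $D$. Let
\[P_m(z)=\sum_\gamma\ol{\psi(d)}(cz+d)^{-k}e(m\gamma z)=\frac{(k-2)!}{(4\pi m)^{k-1}\nu(N)}\sum_{f\in\mathcal F}\frac{\ol{a_m(f)}f(z)}{\|f\|^2}\]
be the Poincar\'e series, where $\gamma=\smat**cd$ runs over $\{\pm\smat1*01\}\backslash\Gamma_0(N)$. Comparing coefficients in $T_nf=\lambda_n(f)f$, and using $\lambda_n(f)=\psi(n)\ol{\lambda_n(f)}$, gives
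\[\lambda_n(f)\ol{a_r(f)}=\sum_{d|(r,n)}\psi(n/d)d^{k-1}\ol{a_{rn/d^2}(f)}.\]
Therefore
\begin{equation}\label{spec}
\mathcal M(s)=\sum_{d|(r,n),\ m=rn/d^2}\psi(n/d)\,m^{(k-1)/2}L(s,P_m,\chi).
\end{equation}

From now on we write $h=mD$. For $N|c$, define
\[G(a,c)=\sum_{\substack{b\in(\Z/D\Z)^*,\ d\in(\Z/c\Z)^*\\ bc+dD\equiv a\bmod cD}}\ol{\chi(b)\psi(d)}\,e(m\ol d/c).\]
For $x>0$, define the Coulomb wave function
\[F_t(x)=\frac{2^{k/2-1}e^{-\pi t/2}|\Gamma(k/2+it)|}{\Gamma(k)}\,x^{k/2}e^{-ix}{}_1\mathrm F_1(\tfrac k2-it;k;2ix).\]
It is real by Kummer's transformation.

\begin{proposition}
In \eqref{sum} we have $E=\sum_{d|(r,n)}\psi(n/d)E_{rn/d^2}$, where
\begin{equation}\label{exact}
E_m=\frac2{\sqrt h}\sum_\pm\omega_\pm\sum_{a,c\ge1}G(\pm a,Nc)\Bigl(\frac ac\Bigr)^{it}e^{\mp ix}F_{\mp t}(x),\qquad x=\frac{\pi h}{Nac}.
\end{equation}
The numbers $\omega_\pm$ have absolute value $1$ and do not depend on $a,c$.
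\end{proposition}

\begin{proof}
Let $s=\sigma+it$ with $1<\sigma<k-1$. We have
\[(2\pi)^{-s}\Gamma(s)L(s,P_m,\chi)=\frac1{\tau(\ol\chi)}\sum_{b\bmod D}\ol{\chi(b)}\int_0^\infty P_m(\tfrac bD+iy)y^{s-1}dy.\]
Insert the series for $P_m$. The term $c=0$ gives $(2\pi m)^{-s}\Gamma(s)\chi(m)$. For $c>0$, put $a=bc+dD$. At $z=b/D+iy$ we have $cz+d=a/D+icy$ and $\gamma z\equiv\ol d/c-1/(c(cz+d))\bmod1$.

If $a=0$, then $(c,d)=(D,-b)$. This forces $N=1$, so $k$ is even. These terms give
\[\frac{\ol{\chi(-m)}\tau(\chi)}{\tau(\ol\chi)}\int_0^\infty\frac{e^{-2\pi m/(D^2y)}y^{s-1}}{(iDy)^k}dy=\ol{\chi(m)}\,i^k\frac{\tau(\chi)^2}D\frac{\Gamma(k-s)}{D^{2s-k}(2\pi m)^{k-s}}.\]
By \eqref{spec}, we have now accounted for the main terms of \eqref{sum}.

If $a\ne0$, expand the exponential as a power series and integrate termwise by Euler's Beta integral. The pair $(a,c)$ contributes
\begin{equation}\label{orbit}
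\frac{G(a,c)}{\tau(\ol\chi)}\Bigl(\frac Da\Bigr)^k\Bigl(\frac{icD}a\Bigr)^{-s}\frac{\Gamma(s)\Gamma(k-s)}{\Gamma(k)}\,{}_1\mathrm F_1\Bigl(k-s;k;\frac{-2\pi ih}{ac}\Bigr),
\end{equation}
with the principal branch. The congruence $bc\equiv a\bmod D$ shows that the sum defining $G(a,c)$ has at most $(c,D)$ terms, and none unless $(c,D)|a$. For each term, the integral of the absolute value is $O_{D,k,\sigma}(|a|^{\sigma-k}c^{-\sigma})$. This justifies the interchange of summation and integration.

Now take $\sigma=k/2$, and let $\pm$ be the sign of $a$. With $x=\pi h/(|a|c)$, the expression \eqref{orbit} equals
\[2D^{-1/2}|\Gamma(s)|(2\pi m)^{-k/2}G(a,c)(|a|/c)^{it}e^{\mp ix}F_{\mp t}(x)\]
times a number of absolute value $1$ which depends on $a,c$ only through that sign. Multiplying by $m^{(k-1)/2}(2\pi)^s/\Gamma(s)$ and replacing $c$ by $Nc$ gives \eqref{exact}.
\end{proof}

\noindent{\em Remark:} The count above gives $\sum_{a>0}|G(\pm a,c)|a^{\sigma-k}\le\zeta(k-\sigma)$. Estimating \eqref{orbit} by Euler's integral for ${}_1\mathrm F_1$ therefore yields the error bound of \cite[Theorem 1.1]{JK} with its factor $\varphi(D)$ deleted, throughout $1<\sigma<k-1$.

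\section{Computation of the geometric terms}

\subsection{The finite part}

\begin{lemma}\label{finite}
Let $a_0,c_0|D^\infty$ and $\ell=a_0c_0$, and fix a sign. There is a bounded function $\Theta$ of period $\ell$, identically zero unless $(c_0,D)|a_0$, such that for $(ac,D)=1$,
\[G(\pm a_0a,Nc_0c)=(c_0,D)\,\ol{\chi\psi(a)}\,\chi(c)\,\Theta(ac)\,e\Bigl(\frac{\pm h\ol a}{N\ell c}\Bigr)\]
if $(a,Nc)=1$. If $(a,Nc)>1$, the left side vanishes.
\end{lemma}

\begin{proof}
Split the congruence defining $G$ between the coprime moduli $Nc$ and $c_0D$. The first part says $d\equiv\pm a_0a\ol D\bmod Nc$, which requires $(a,Nc)=1$. In the second, substitute $b\equiv b'a\ol{Nc}\bmod D$ and $d\equiv d'a\bmod c_0$. It becomes $b'c_0+d'D\equiv\pm a_0\bmod c_0D$. This does not involve $a$ or $c$. It has at most $(c_0,D)$ solutions, and none unless $(c_0,D)|a_0$. Finally,
\[e\Bigl(\frac{m\ol d}{Nc_0c}\Bigr)=e\Bigl(\frac{\pm h\ol{\ell a}}{Nc}+\frac{m\ol{d'Nac}}{c_0}\Bigr)=e\Bigl(\frac{\pm h\ol a}{N\ell c}\Bigr)e\Bigl(\frac{\mp h\ol{Nac}}\ell+\frac{m\ol{d'Nac}}{c_0}\Bigr),\]
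and the last factor depends on $a,c$ only through $ac\bmod\ell$.
\end{proof}

We need two trivial estimates. Since $\sum_{ac=v}|G(\pm a,Nc)|\le\sigma_0(v)\sum_{g|D,\,g^2|v}g$, any interval $I\subset(0,V]$ satisfies
\begin{equation}\label{triv}
\sum_{ac\in I}|G(\pm a,Nc)|\ll(DV)^\e(|I|+V^{1/2}).
\end{equation}
Also, the nonzero terms in Lemma \ref{finite} have $(c_0,D)\le\ell^{1/2}$. If $\ell(v)$ denotes the largest divisor of $v$ dividing $D^\infty$, then \eqref{rankin} gives
\begin{equation}\label{tail}
\sum_{ac\le V,\ \ell(ac)>\ell_0}|G(\pm a,Nc)|\ll V^{1+\e}\sum_{\ell|D^\infty,\ \ell>\ell_0}\frac{\sigma_0(\ell)}{\ell^{1/2}}\ll(DV)^\e V\ell_0^{-1/4}.
\end{equation}

\subsection{The archimedean part}

Let $F=F_t$ with $|t|\le B\sqrt k$. Kummer's equation becomes $F''+QF=0$, where
\[Q(x)=1-\frac{2t}x-\frac{k(k-2)}{4x^2}=(1-y)(1+\rho y),\qquad y=\frac{x_0}x.\]
Here $x_0\asymp k$ is the positive zero of $Q$, and $\rho\asymp1$ satisfies $\rho=1+O(k^{-1/2})$.

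\begin{lemma}\label{coulomb}
For all $x>0$ we have $F\ll k^{1/6}$ and $F'\ll1$. Moreover, for a suitable primitive $\Xi$ of $Q^{1/2}$,
\begin{align}
F(x)&=Q^{-1/4}\bigl(\cos\Xi(x)+O(k^{-1}(1-y)^{-3/2})\bigr)&&(y\le1-k^{-2/3}),\label{osc}\\
F(x)&\ll k^{-7/6}y^{1/2}(y-1)^{-2}&&(y>1).\label{decay}
\end{align}
\end{lemma}

\begin{proof}
By the Liouville--Green theorem \cite[Ch.~6, Theorem 2.2]{Ol}, the equation has solutions $Q^{-1/4}e^{\pm i\Xi}(1+\epsilon_\pm)$ on $(x_0,\infty)$ with
\[|\epsilon_\pm|,\ Q^{-1/2}|\epsilon_\pm'|\le e^{\mathcal V}-1,\qquad\mathcal V=\int_x^\infty|Q^{-1/4}(Q^{-1/4})''|.\]
Since $Q'\ll kx^{-2}$ and $Q''\ll kx^{-3}$, the integrand is $O(kx^{-3}Q^{-5/2})$. Thus $\mathcal V\ll k^{-1}(1-y)^{-3/2}$. The expansion of ${}_1\mathrm F_1$ at infinity gives $F(x)=\cos(x-t\log x+\mathrm{const})+o(1)$, which fixes the amplitude. We obtain \eqref{osc}, and $F'\ll Q^{1/4}$ in the same range.

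In particular, $k^{-1/3}|F|+|F'|\ll k^{-1/6}$ at $y=1-k^{-2/3}$. This point is within $O(k^{1/3})$ of $x_0$, and $Q\ll k^{-2/3}$ in between. By Gronwall's inequality, the bound persists up to $x_0$.

On $(0,x_0)$ we have $F''=|Q|F$, and $F,F'$ are positive near $0$. Hence both are positive and increasing on this interval, which completes the proof of the first assertion. For $1<y\le2$, \eqref{decay} follows from
\[k^{-1/6}\gg F'(x_0)\ge F(x)\int_x^{x_0}|Q|\gg F(x)\,k(y-1)^2.\]
For $y\ge2$ and large $k$ we have $x^2|Q|\ge3/4$. Then $x^{3/2}F'-\frac32x^{1/2}F$ increases from $0$, so $x^{-3/2}F$ increases, and \eqref{decay} follows from the case $y=2$. For $k=O(1)$, use $F\ll x^{k/2}$ instead.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}

We treat the two signs in \eqref{exact} separately, and write $F=F_{\mp t}$. Then
\[y=\frac{ac}X,\qquad X=\frac{\pi h}{Nx_0}\asymp\frac h{Nk}.\]
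Lemma \ref{coulomb} gives
\begin{equation}\label{major}
F\ll(|1-y|+k^{-2/3})^{-1/4}\quad(y\le2),\qquad F\ll y^{-3/2}\quad(y\ge2).
\end{equation}
Splitting dyadically according to $|1-y|$ and using \eqref{triv}, we find
\begin{equation}\label{basic}
E_m\ll h^{\e-1/2}(X+k^{1/6}X^{1/2})\ll h^\e\Bigl(\frac{\sqrt h}{Nk}+\frac1{N^{1/2}k^{1/3}}\Bigr).
\end{equation}
Summing over $d|(r,n)$ proves (a).

\section{Sums in one variable}

We call $K$ \emph{algebraic of modulus $q$} if
\[K(u)=\xi\bigl(P_1(u)\ol{P_0(u)}\bigr)\,e\bigl(P_2(u)\ol{P_0(u)}/q\bigr)\]
when $(P_0(u)P_1(u),q)=1$, and $K(u)=0$ otherwise. Here $\xi$ is a character modulo $q$, and the $P_i\in\Z[u]$ have degree $O(1)$. Implied constants, but not exponents, may depend on these degrees. Such functions are stable under translation, conjugation and products, and they factor according to the Chinese remainder theorem. Put
\[q_0=\prod_{p\|q}p,\qquad q_1=q/q_0,\qquad q_2=\prod_{p^i\|q_1}p^{\lceil i/6\rceil},\qquad q^\flat=\max(q_0^{1/2},q_2).\]
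Then $q_1|q_2^6$ and $q_2\le q_1^{1/2}$. If $q_3$ is the product of the prime powers $p^i\|q$ with $i\ge3$, then
\begin{equation}\label{flat}
q^\flat\le q^{1/2}q_3^{-1/6}.
\end{equation}

\begin{lemma}\label{one}
Fix $0<\kappa\le1/4$ and an integer $j\ge11+4/\kappa$, and put $\delta=\delta(\kappa,j)=\kappa/(2^{j+1}j)$. Let $Z$ be large, and let $I$ be an interval of length at most $Y\le Z^{O(1)}$. Let $b_1,b_2$ be bounded with periods $w_1,w_2$, and let $K$ be algebraic of modulus $q$, where
\[\max(w_1,w_2,q^\flat)\le YZ^{-\kappa}.\]
Let $g$ be smooth and real on $I$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\Lambda\le Y^j|g^{(j)}|\le\Lambda Z^\delta$ on $I$, for some $\Lambda\in[Z^{1/2},Z^2]$.
\item[(ii)] $g=0$, $K(u)=e(h'\ol u/q)$, and the product of the primes $p\|q$ not dividing $h'w_1w_2$ is at least $Z^\kappa$.
\end{enumerate}
Then $\sum_{u\in I}b_1(u)b_2(u)K(u)e(g(u))\ll YZ^{-\delta}$.
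\end{lemma}

\begin{proof}
Factor $K=K_0K_1$, with moduli $q_0,q_1$. Write $K_1=b_3\tilde K_1$, where $b_3$ is the indicator function of the support of $K_1$, and $\tilde K_1=1$ off that support. Then $b_3$ has period $q_2$.

We claim that six operators $\nabla_{vq_2}$ reduce $\tilde K_1$ to $1$. Let $\mathcal O$ be the ring obtained from $\Z[u]$ by inverting all the polynomials $(P_0P_1)(u+vq_2)$. For $R\in\mathcal O$ we have $R(u+vq_2)-R(u)\in q_2\mathcal O$. So a difference maps $q_2^i\mathcal O$ into $q_2^{i+1}\mathcal O$. Similarly, if $R$ is a unit in $1+q_2^i\mathcal O$, then $R(u+vq_2)/R(u)\in1+q_2^{i+1}\mathcal O$. The claim follows from $q_1|q_2^6$.

Apply Lemma \ref{diff} with $J\ge9$ steps, taking $w_3=\dots=w_J=q_2$ and $b_l=1$ for $l>3$. We are left with sums
\[S'=\sum_{u\in I'}K'(u)e(g_1(u)),\]
where $I'$ is an interval, $K'$ is algebraic of modulus $q_0$, and $g_1$ is the iterated difference of $g$ with steps $v_lw_l$. Write
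\[K'(u)=\sum_{x\bmod q_0}\hat K(x)e(xu/q_0),\qquad U(\alpha)=\sum_{u\in I'}e(g_1(u)+\alpha u).\]
For a rational function $R$ modulo $p$, the function $R(u)-xu$ is constant for at most one $x$. By Weil's bound, the factor of $\hat K(x)$ at $p|q_0$ is thus $O(p^{-1/2})$ outside at most one exceptional class, on which it is bounded. Hence there is an integer $x_1$ such that $\hat K(x)\ll Z^\e d^{-1/2}$, where $d$ is the reduced denominator of $(x-x_1)/q_0$. Consequently,
\begin{equation}\label{complete}
S'\ll Z^\e\sum_{d|q_0}d^{-1/2}\sum_{x\bmod d}\Bigl|U\Bigl(\frac{x_1}{q_0}+\frac xd\Bigr)\Bigr|.
\end{equation}

In case (i), put $J=j-2$ and $\mu=\kappa/4$, and define $\omega$ by $\Lambda\omega^J=Z^\mu$. Then $Z^{-\kappa/2}\le\omega\le1$. Take $T_l=\omega Y/w_l\ge Z^{\kappa/2}$ and $\theta=Z^{-\mu/(2j)}$. By the mean value theorem,
\[\Lambda'\le Y^2|g_1''|\le\Lambda'Z^\delta,\qquad\Lambda'=\Lambda\prod_l\frac{|v_l|w_l}Y\in[Z^{\mu/2},Z^\mu].\]
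As $Y\ge Z^{4\mu}$, the second derivative test gives $U(\alpha)\ll YZ^{-\mu/4}$. The function $g_1'$ is monotone, and its range has length at most $Z^{2\mu}/Y$. So in the inner sum of \eqref{complete}, there are $O(1+dZ^{2\mu}/Y)$ terms for which $g_1'+\alpha$ comes within $1/d$ of an integer. By the first derivative test, the other terms total $O(d\log2d)$. Thus
\[S'\ll Z^\e(YZ^{-\mu/4}+q_0^{1/2}Z^{2\mu})\ll YZ^{\e-\mu/4}.\]
The right side in Lemma \ref{diff} is now $O(\theta)$, which gives the result.

In case (ii), take $J=9$, $T_l=Z^{\kappa/20}$ and $\theta=Z^{-\kappa/20}$. Consider a prime $p>2^9$ with $p\|q$ and $p\nmid h'w_1w_2v_1\cdots v_9$. A nonempty set of fewer than $p$ poles cannot be invariant under a nonzero translation of $\mathbf F_p$. Hence each successive difference of $1/u$ still has a finite pole, and there is no exceptional class at $p$. The product $q'$ of these primes is $\gg Z^{\kappa/2}$, and in \eqref{complete} we may replace $d^{-1/2}$ by $\max(d,q')^{-1/2}$. The inner sum is $O(Y+d\log2d)$, so $S'\ll YZ^{\e-\kappa/4}$. The original sum is then $O(YZ^{-\kappa/(20\cdot2^9)})$, which suffices.
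\end{proof}

The next lemma treats character sums slightly shorter than $\sqrt D$.

\begin{lemma}\label{mixed}
Let $\kappa=1/100$ and $j=412$. Let $I\subset[Y,2Y]$ be an interval, with $D^{1/2}k^{-\kappa}\le Y\le k^B$. Let $b$ be bounded with period $w\le Yk^{-3/4}$, where $(w,D)\le k^\kappa$. If $g$ satisfies condition (i) of Lemma \ref{one} with $Z=k$, then for some $\delta'=\delta'(B)>0$,
\[S:=\sum_{u\in I}\chi(u)b(u)e(g(u))\ll Yk^{-\delta'}.\]
\end{lemma}

\begin{proof}
If $D^\flat\le Yk^{-\kappa}$, apply Lemma \ref{one}. Otherwise \eqref{flat} shows that $D>Y^2k^{-2\kappa}$, and that the cube-full part of $D$ is at most $k^{12\kappa}$. Write $D=D'q$, where $D'$ collects the $p^i\|D$ with $i\ge3$ or $p|w$. Then $D'\le k^{14\kappa}$, the modulus $q$ is cube-free and prime to $w'=wD'$, and
\[Y^2k^{-16\kappa}\le q\le Y^2k^{2\kappa}.\]
Absorb the component of $\chi$ modulo $D'$ into $b$, and call the other component $\xi$.

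Put $T=k^{1/4}$ and $V=\lfloor k^{\kappa/j^2}\rfloor$, and choose a fixed $l=l(B)$ with $V^l\ge q^{1/2}$. Average $S$ over the shifts $u\mapsto u+w'pv$, where $1\le v\le V$ and $p\le T$ is a prime not dividing $q$. These shifts are at most $Yk^{-1/3}$. At a cost of $O(Yk^{-1/3})$, we may keep just those $u\in I$ for which all shifts lie in $I$.

By Taylor's theorem, $g(u+w'pv)$ is a polynomial in $v$ of degree less than $j$, up to $O(k^{3-j/3})$. Round its coefficients modulo $1$ to multiples of $V^{-j}$. This changes it by $O(1/V)$, and leaves a set $\mathcal Q$ of at most $V^{j^2}$ possible polynomials. Hence
\[S\ll\frac YV+\frac{\log k}{TV}\sum_{x\bmod q}\mathcal N(x)\mathcal W(x),\qquad\mathcal W(x)=\max_{P\in\mathcal Q}\Bigl|\sum_{v\le V}\xi(x+v)e(P(v))\Bigr|,\]
where $\mathcal N(x)$ counts the pairs $(u,p)$ with $u\equiv xw'p\bmod q$.

Since $2YT<q$, a congruence $up'\equiv u'p\bmod q$ is an equality. So $\sum\mathcal N(x)$ and $\sum\mathcal N(x)^2$ are both $O(k^\e YT)$. Replacing the maximum by a sum and applying \eqref{bur2} gives $\sum\mathcal W(x)^{2l}\ll k^\e V^{j^2+2l}q^{1/2}$. By H\"older's inequality,
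\[\frac SY\ll\frac1V+k^\e\Bigl(\frac{V^{j^2}q^{1/2}}{YT}\Bigr)^{1/(2l)}\ll\frac1V+k^{\e-(1/4-2\kappa)/(2l)}.\qedhere\]
\end{proof}

\section{Asymptotics for large weight}

In this section we prove Theorem \ref{main}(b). Thus $hN\le k^B$, and we may suppose that $k$ is large. Let $\eta>0$ be a small constant, to be chosen last. We write $U\lesssim V$ for $U\ll k^{O(\eta)}V$, where the constant in the exponent is independent of $\eta$. We write $U\approx V$ if $U\lesssim V\lesssim U$.

\subsection{Reduction to a double exponential sum}

Let $\phi$ be any of the four functions
\[\phi(y)=\frac1{2\pi}\bigl(\pm\Xi(x_0/y)\pm x_0/y\bigr),\]
and put $\Psi_j(y)=y^j\phi^{(j)}(y)$.

\begin{lemma}\label{phase}
Fix $j\ge1$, and let $\eta$ be small in terms of $j$. For $k^{-\eta}\le y\le1-k^{-\eta}$ we have $\phi^{(j)}\lesssim k$. Moreover, $|\Psi_j|\approx k$ if $j$ is even, and $|\Psi_j'|\approx k$ if $j$ is odd.
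\end{lemma}

\begin{proof}
We have $2\pi\phi'=\pm x_0y^{-2}\bigl(\sqrt{(1-y)(1+\rho y)}\pm1\bigr)$, which gives the upper bounds. Replacing $\rho$ by $1$ changes each derivative by $\lesssim k^{1/2}$. For $\rho=1$, the binomial series gives
\[\pm2\pi\phi(y)/x_0=\mathrm{const}+\beta/y+\sum_{i\ge0}\beta_iy^{2i+1},\qquad\beta\in\{0,2\},\quad\beta_i>0.\]
For even $j$, all terms of $\Psi_j$ have the same sign, so $|\Psi_j|\gg ky^{j+1}$. For odd $j$ the same holds for $\Psi_j'$, and $|\Psi_j'|\gg ky^{j-1}$.
\end{proof}

If $h\le(Nk)^2k^{-\eta}$, then \eqref{basic} gives $E_m\ll k^{-\eta/3}$. Assume the contrary, so that $X\gg k^{1-\eta}$. It suffices to show that the sum over $a,c$ in \eqref{exact} is $O(Xk^{-\eta/2})$.

Cut the ranges of $a$ and $c$ at the powers of $1+k^{-3\eta}$. Keep the boxes on which $k^{-\eta}\le y\le1-k^{-\eta}$; there are $\lesssim1$ of them. The remaining points have $y\le2k^{-\eta}$ or $y\ge1-2k^{-\eta}$. By \eqref{triv}, \eqref{decay} and \eqref{major}, they contribute
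\[\ll k^\e(Xk^{-3\eta/4}+k^{1/6}X^{1/2})\ll Xk^{-\eta/2}.\]
On each box, insert \eqref{osc}. The factor $Q^{-1/4}$ is $O(k^{\eta/4})$ and varies by $O(k^{-7\eta/4})$, so we may replace it by a constant. By \eqref{tail}, we may also discard the terms with $\ell(ac)>k^{8\eta}$. Now apply Lemma \ref{finite}, and expand $\Theta$ in characters $\xi$ modulo $\ell$. We obtain $\lesssim1$ sums, with coefficients $\lesssim1$, of the form
\begin{equation}\label{S}
S=\sum_{\substack{(a,c)\in\mathcal B\\ \gcd(a,Mc)=1}}\alpha(a)\beta(c)\,e\Bigl(\frac{h_0\ol a}{Mc}+\phi\Bigl(\frac{ac}{X_\ell}\Bigr)\Bigr).
\end{equation}
Here $h_0=\pm h$, $\ell\lesssim1$, $M=N\ell$, $X_\ell=X/\ell$, and
\[\alpha(a)=\ol{\chi\psi(a)}\xi(a)a^{it},\qquad\beta(c)=\chi(c)\xi(c)c^{-it}.\]
The box $\mathcal B$ lies in $[A,2A]\times[C,2C]$ with $A,C\ge1$, and $ac/X_\ell\in[k^{-\eta},1-k^{-\eta}]$ on it. Our assumption on $h$ gives
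\begin{equation}\label{sizes}
AC\approx X_\ell\approx h/(Mk),\qquad AC\gtrsim Mk,\qquad AC\gtrsim D^{1/2}.
\end{equation}

By the reciprocity law
\begin{equation}\label{recip}
\frac{\ol a}{Mc}\equiv-\frac{\ol{Mc}}a+\frac1{Mac}\pmod1,
\end{equation}
we may replace $h_0\ol a/(Mc)$ in \eqref{S} by $-h_0\ol{Mc}/a$. This turns the factor $e^{\mp ix}$ of \eqref{exact} into $e^{\pm ix}$, so it only exchanges $\phi$ for another of the four phases.

Part (b) follows from the next proposition on taking $\eta$ small.

\begin{proposition}\label{double}
There is a constant $\delta_1=\delta_1(B)>0$ such that $S\lesssim ACk^{-\delta_1}$ for every sufficiently small $\eta$.
\end{proposition}

In the notation of Lemma \ref{one}, put $\delta_0=\delta(1/4,27)$ and $R=k^{\delta_0/64}$. The proof has three cases.

\subsection{One short variable}

Suppose $C\le k^{1/200}$. Fix $c$, which we may assume prime to $D$. Apply Lemma \ref{mixed} to the sum over $a$, with the character $\ol\chi$ and with
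\[Y=A,\qquad w=Mc,\qquad g(a)=\phi(ac/X_\ell)+\tfrac t{2\pi}\log a.\]
By \eqref{sizes}, we have $w\lesssim AC^2/k$ and $A\gtrsim D^{1/2}k^{-1/200}$. Also $(w,D)\le\ell$. Finally $a^jg^{(j)}(a)=\Psi_j(ac/X_\ell)+O(k^{1/2})$, so Lemma \ref{phase} gives condition (i) with $\Lambda\approx k$.

If $A\le k^{1/200}$, use \eqref{recip} and argue in the same way with the sum over $c$, taking $Y=C$ and $w=a\ell$.

\subsection{Variables of unequal size}

Suppose $\min(A,C)>k^{1/200}$ and $A\ge RC$. Write $c=c_0c_1$ with $c_0|M^\infty$ and $(c_1,M)=1$. By \eqref{rankin}, the terms with $c_0>k^{1/10}$ contribute $O(ACk^{-1/20})$, and we discard them. Cauchy's inequality in $a$ bounds the square of what remains by a constant times
\[A\sum_{c,c'}\Bigl|\sum_{(a,Mcc')=1}e\Bigl(\frac{h_0\ol a}{Mc}-\frac{h_0\ol a}{Mc'}+g(a)\Bigr)\Bigr|,\qquad g(a)=\phi\Bigl(\frac{ac}{X_\ell}\Bigr)-\phi\Bigl(\frac{ac'}{X_\ell}\Bigr).\]
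The pairs with $|c-c'|\le Ck^{-1/200}$ contribute $O(A^2C^2k^{-1/200})$.

For the other pairs, the arithmetic factor is a product of bounded functions with periods $c_1$ and $c_1'$, and an algebraic function of modulus $q=Mc_0c_0'\le Mk^{1/5}$. Since $A\gtrsim(Mk)^{1/2}$, we have $q^\flat\lesssim Ak^{-2/5}$. For fixed odd $j$, Lemma \ref{phase} gives
\[a^j|g^{(j)}(a)|=|\Psi_j(ac/X_\ell)-\Psi_j(ac'/X_\ell)|\approx k|c-c'|/C.\]
So Lemma \ref{one}(i) applies with $Z=k$ and $\kappa=\delta_0/128$, and saves a fixed power of $k$.

If instead $C\ge RA$, use \eqref{recip} and apply Cauchy's inequality in $c$. The arithmetic factor is now a product of bounded functions with periods $a$ and $a'$, and the same argument applies with $K=1$.

\subsection{Variables of comparable size}

Suppose $R^{-1}\le A/C\le R$, so that $A\gtrsim(Mk/R)^{1/2}$. Put $H=k^{1/20}$ and $\omega=H/(4A^2)$. To each coprime pair $(a,c)$ attach the point $b/a\in\R/\Z$ determined by $bc\equiv-1\bmod a$. By \eqref{recip}, $S$ is the sum of the numbers
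\[z(a,c)=\alpha(a)\beta(c)\,e\bigl(h_0\ol Mb/a+\phi(ac/X_\ell)\bigr).\]
Sum these over the points in an arc of length $\omega$, and integrate over the position of the arc. The result is $\omega S$, so Cauchy's inequality gives
\begin{equation}\label{pairs}
|S|^2\le\frac1\omega\sum_{(a,c),\,(a',c')}\max\Bigl(0,1-\frac1\omega\Bigl\|\frac{b'}{a'}-\frac ba\Bigr\|\Bigr)z(a,c)\ol{z(a',c')}.
\end{equation}

For a pair with nonzero weight, choose representatives with $|b'/a'-b/a|<\omega$, and complete them to matrices in $\SL_2(\Z)$. The matrix
\[\gamma=\smat{a'}{b'}{c'}*\smat abc*^{-1}=\smat{u_1}\Delta*{u_2},\qquad\Delta=ab'-a'b,\]
does not depend on the representatives. We have $|\Delta|<\omega aa'\le H$, and
\begin{equation}\label{linear}
a'=u_1a+\Delta c,\qquad a=u_2a'-\Delta c'.
\end{equation}
Conversely, any $\gamma\in\SL_2(\Z)$ and coprime $(a,c)$ determine a coprime pair $(a',c')$ with $b'/a'-b/a=\Delta/(aa')$. So \eqref{pairs} is a sum over $\gamma$ and $(a,c)$, with weight $\max(0,1-|\Delta|/(\omega aa'))$.

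Given $a,c,\Delta$, the class of $a'$ modulo $a$ is determined, and $a'$ then determines $c'$ modulo $a'$. Hence the terms with $|\Delta|\le H^{1/2}$ contribute
\begin{equation}\label{small}
\ll\omega^{-1}H^{1/2}ACR\ll(AC)^2R^2H^{-1/2}.
\end{equation}

Now let $|\Delta|>H^{1/2}$. By \eqref{linear}, $|u_1|\asymp|u_2|\asymp|\Delta|C/A\ge H^{1/2}/R$. Since $u_1u_2\equiv1\bmod\Delta$, there are $O(|\Delta|R^2)$ matrices $\gamma$ for each $\Delta$. We will show that each of them contributes
\begin{equation}\label{goal}
\ll A^2|\Delta|^{-1}k^{-\delta_0/8}
\end{equation}
to the sum in \eqref{pairs}. Their total contribution to $|S|^2$ is then $O((AC)^2R^4k^{-\delta_0/8})$. Together with \eqref{small}, this proves Proposition \ref{double}.

Fix $\gamma$. We use $a,a'$ as coordinates, regarding $c,c'$ as the linear forms given by \eqref{linear}. From $\ol M/a\equiv1/(Ma)-\ol a/M$ we get
\begin{equation}\label{product}
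z(a,c)\ol{z(a',c')}=\alpha(a)\beta(c)\ol{\alpha(a')\beta(c')}\,e\Bigl(\frac{h_0\Delta\,\ol{aa'}}M+f(a,a')\Bigr),
\end{equation}
where
\[f(a,a')=-\frac{h_0\Delta}{Maa'}+\phi\Bigl(\frac{ac}{X_\ell}\Bigr)-\phi\Bigl(\frac{a'c'}{X_\ell}\Bigr).\]
The point is that no inverses to a variable modulus remain.

The right side of \eqref{product}, taken to be zero unless $(aa',M)=1$, makes sense without the condition $\gcd(a,c)=1$. We remove that condition by M\"obius inversion over $d|\gcd(a,c)$. The terms $d>H$ contribute
\[\ll\sum_{H<d\le2A}\frac Ad\Bigl(1+\frac A{d|\Delta|}\Bigr)\ll\frac{A^2}{H|\Delta|}.\]
For $d\le H$, the pair $(a,a')$ runs over $|\Delta|$ cosets of $d\Delta\Z^2$. The weight is the integral over $0<\zeta<1$ of the indicator function of $\zeta\omega aa'>|\Delta|$. This inequality and the conditions $(a,c),(a',c')\in\mathcal B$ define a convex set $\Omega\subset[A,2A]^2$. Put $Y=A/(d|\Delta|)$, so that $Y\ge M^{1/2}k^{1/3}$. To prove \eqref{goal}, it is enough to show that the sum $\Sigma$ of \eqref{product} over the points of one coset in $\Omega$ is $O(Y^2k^{-\delta_0/8})$.

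Identify the coset with $\Z^2$ by translating and dividing by $d\Delta$. The functions $\alpha(a)$, $\beta(c)$, $\ol{\beta(c')}$, extended by zero to nonpositive arguments, are invariant under
\[w_1=(0,1),\qquad w_2=(1,u_1),\qquad w_3=(u_2,1)\]
respectively. Remove them by Lemma \ref{diff}, with $T_l=Y/|w_l|\ge k^{1/4}$ and $\theta=k^{-1/10}$. Restrict the differenced sum to a line on which $a'$ is fixed. There the differences of $\ol{\alpha(a')}$ are constant, and by convexity the range of summation is an interval. The summand is thus a bounded constant times $Ke(g)$, where $K$ is algebraic of modulus $M$, and $g$ is the triple difference of $f$.

It remains to verify condition (i) of Lemma \ref{one} for $j=27$. The first term of $f$ has size
\[\Lambda_0=\frac{h|\Delta|}{MA^2}\approx\frac{k|\Delta|C}A,\qquad kH^{1/2}/R\lesssim\Lambda_0\lesssim kHR.\]
The first partial derivatives of $c$ and $c'$ are $O(C/A)$. By Lemma \ref{phase}, the partial derivatives of order $i\ge1$ of the other two terms of $f$ are therefore $\lesssim kA^{-i}$. Now
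\[\partial_{w_1}\partial_{w_2}\partial_{w_3}\partial_a^jf=u_1u_2\,\partial_{a'}(\partial_{a'}+u_1^{-1}\partial_a)(\partial_a+u_2^{-1}\partial_{a'})\partial_a^jf.\]
Since $|u_1|$, $|u_2|$ and $\Lambda_0/k$ all exceed a positive power of $k$, the dominant part is $u_1u_2\,\partial_{a'}^2\partial_a^{j+1}$ applied to $-h_0\Delta/(Maa')$. So this derivative has constant sign on $\Omega$, and size $\asymp|u_1u_2|\Lambda_0A^{-j-3}$. Integrating it over the three shifts, which stay in $\Omega$ by convexity, we obtain
\[Y^j|g^{(j)}|\asymp\Lambda_0\prod_{l=1}^3\frac{|v_l|}{T_l}\in[k^{2/3},k^{3/2}].\]
As $M^\flat\le M^{1/2}\le Yk^{-1/3}$, Lemma \ref{one} applies with $\kappa=1/4$, and each line contributes $O(Yk^{-\delta_0})$. Hence $|\Sigma/Y^2|^8\ll k^{-\delta_0}$, as required. This proves Proposition \ref{double}, and with it Theorem \ref{main}(b).

\section{Asymptotics for small weight}

We now prove Theorem \ref{main}(c), so $h=D$. Again $\eta$ is a small constant chosen last, but $\lesssim$ and $\approx$ now refer to factors $N^{O(\eta)}$. By (b) we may assume $k\le N^\eta$ with $N$ large, and by (a) we may assume $D\ge N^{2-\eta}$. Put $L=\log N$.

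\begin{proposition}\label{level}
Let $\ell|D^\infty$, $\ell\lesssim1$ and $M=N\ell$, and let $\Theta$ be bounded with period $\ell$. Let $V\approx D/N$. Let $W$ vanish outside $(V,2V]$ and be smooth there, with $W\lesssim1$, $VW'\lesssim1$ and $\int|W|^2\le V$. If $\eta$ is sufficiently small, then
\[\sum_{\gcd(a,Mc)=1}\ol{\chi\psi(a)}\chi(c)\Bigl(\frac ac\Bigr)^{it}\Theta(ac)\,e\Bigl(\frac{\pm D\ol a}{Mc}\Bigr)W(ac)\ll\frac{V(\log L)^2}L.\]
\end{proposition}

To deduce (c), split \eqref{exact} into dyadic ranges $y_0<y\le2y_0$. By \eqref{triv}, \eqref{tail} and \eqref{major}, we may discard the terms with $y_0\notin[N^{-\eta},N^\eta]$ or $\ell(ac)>N^{12\eta}$. This changes the sum over $a,c$ by $O(XN^{-\eta/3})$. Apply Lemma \ref{finite} to the rest, and put $V=y_0X/\ell$. By \eqref{major} and Lemma \ref{coulomb}, the factor $e^{\mp ix}F(x)$ is $O(\min(1,y_0^{-3/2}))$ times a function $W$ as in the proposition. Summing over $y_0,a_0,c_0$ gives the bound
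\[\frac{X(\log L)^2}L\sum_{\substack{a_0,c_0|D^\infty\\(c_0,D)|a_0}}\frac{(c_0,D)}{a_0c_0}\le\frac{X(\log L)^2}L\Bigl(\frac D{\varphi(D)}\Bigr)^2\sum_{g|D}\frac1g\ll\frac{X(\log L)^5}L.\]
Since $X/\sqrt D\asymp\sqrt D/(Nk)$, part (c) follows.

\begin{proof}[Proof of Proposition \ref{level}]
Note that $V\gtrsim N$ and $D\lesssim V^2$. In a sum over either variable, the factors $W(ac)$, $(a/c)^{it}$ and $e(\pm D/(Mac))$ can be removed by partial summation at a cost $\lesssim1$. In particular we may use \eqref{recip} freely.

First suppose $a\le N^{1/40}$. Apply \eqref{recip}, and expand the part of period $a\ell$ in characters of $c$. Their products with $\chi$ are nonprincipal, because $D>a\ell$. By \eqref{bur1}, these terms contribute
\[\lesssim\sum_{a\le N^{1/40}}a(V/a)^{1/2}(Da)^{3/16}\lesssim VN^{-1/20}.\]
Let $z(a,c)$ denote the summand when $a>N^{1/40}$ and $\gcd(a,Mc)=1$, and zero otherwise.

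Applying \eqref{shiu} on intervals of length $V^{1/2}$ gives
\begin{equation}\label{shiu2}
\sum_v\lambda(v)|W(wv)|^i\ll\frac V{wL}\exp\Bigl(\sum_{p\le V}\frac{\lambda(p)}p\Bigr)\qquad(i=1,2;\ 1\le w\lesssim1).
\end{equation}
Let $\mathcal P$ be the set of primes $p\nmid ND$ in $(L^{20},N^\eta]$, so that $\sum_{p\in\mathcal P}1/p=\log(L/\log L)+O(1)$. Let $\omega(v)$ count the primes of $\mathcal P$ dividing $v$. By \eqref{shiu2}, the terms with $\omega(ac)=0$ total $O(V(\log L)^2/L)$ in absolute value. Those with $p^2|ac$ for some $p\in\mathcal P$ total $O(V/L)$. In the sum
\begin{equation}\label{ramare}
\sum_{a,c}\frac1{1+\omega(ac)}\sum_{p\in\mathcal P}\bigl(z(pa,c)+z(a,pc)\bigr),
\end{equation}
these exceptional terms occur with weight at most $2$, and every other term with weight exactly $1$. So it suffices to bound \eqref{ramare}.

Let $z_p(a,c)$ stand for one of $z(pa,c)$ and $z(a,pc)$. Let $S_P$ be the corresponding part of \eqref{ramare} with $P<p\le2P$. By Cauchy's inequality,
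\[|S_P|^2\ll\frac{VL}P\sum_{p,p'}\Bigl|\sum_{a,c}z_p(a,c)\ol{z_{p'}(a,c)}\Bigr|.\]
By \eqref{shiu2}, the terms $p=p'$ contribute $O(V^2L^2/P)=O(V^2L^{-18})$. There are $O(L)$ dyadic values of $P$. So it is enough to show that for $p\ne p'$ the inner sum is $\lesssim VN^{-\delta_2}$, with $\delta_2>0$ independent of $\eta$.

Restrict to dyadic ranges $a\asymp A$, $c\asymp C$, where $AC\approx V$ and $A\ge N^{1/50}$. We sum over one variable $u\in\{a,c\}$, with the other fixed and prime to $D$. The characters cancel in the product $z_p\ol{z_{p'}}$. After partial summation, and \eqref{recip} if $u=c$, we have a sum over an interval of the form
\[\sum_{(u,qD)=1}b_1(u)e(h'\ol u/q).\]
Here $b_1$ is bounded with period $\ell$, and $h'$ is $D(p'-p)$ times a unit modulo $q$. If $u=c$, then $q$ is $a$ or $pp'a$. If $u=a$, then $q=M'c$, where $M'$ is $M$ or $Mpp'$. In both cases $(h',q)\lesssim1$.

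Detect $(u,D)=1$ by M\"obius inversion over $d|(u,D)$. The terms with $d>N^{1/1000}$ are trivially acceptable. For the others, absorb the condition $d|u$ into $b_1$, whose period becomes $w_1\lesssim N^{1/1000}$.

If $C\ge A^{3/5}$, take $u=c$. Then $C\gtrsim N^{3/8}$, and \eqref{kloos} improves on the trivial bound by a factor $\lesssim w_1^{1/2}(A^{-1/2}+C^{-1/6})\lesssim N^{-1/200}$.

If $C\le N^{1/4}$, take $u=a$. Then $A\gtrsim N^{3/4}$ and $N\le q\lesssim N^{5/4}$, and \eqref{kloos} gains a factor $\lesssim N^{-1/10}$.

There remains $N^{1/4}<C<A^{3/5}$, where $A\gtrsim N^{5/8}$. Take $u=a$. Write $c=c_0c_1$, where $c_1$ is the product of the primes which divide $c$ exactly once and do not divide $M'$. The sum of $c_0^{-2/3}$ over all possible $c_0$ is $O(N^\e)$. So only $O(CN^{\e-1/300})$ values of $c$ have $c_0>N^{1/100}$, and we discard them. Let $N_0$ be the product of the primes dividing $N$ exactly once. We apply Lemma \ref{one}(ii) with $Z=N$, $Y=A$ and $\kappa=1/10$, in one of two ways.

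If $N_0\ge N^{1/5}$, let $b_2$ be the component of $e(h'\ol u/q)$ modulo $c_1$, and let $K$ be its component modulo $M'c_0$. Then $w_2\ll A^{3/5}$ and $(M'c_0)^\flat\lesssim N^{0.505}$. The product of primes in (ii) is at least $N_0/(c_0w_1(h',q))\ge N^{1/10}$.

If $N_0<N^{1/5}$, let $b_2=1$ and $K(u)=e(h'\ol u/q)$. Then $q_0\lesssim N^{1/5}A^{3/5}$ and $q_1\le M'c_0$, so $q^\flat\le AN^{-1/10}$. The product in (ii) is at least $c_1/(w_1(h',q))\ge N^{1/10}$.

In either case the lemma saves a fixed power of $N$. This proves the proposition, and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
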